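\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}

\begin{document}
\title{Hierarchical Ensembles of Trellis Codes Beyond\\
the Costello Bound and the Expurgated Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a given rate and number of states, random trellis codes attain Costello's
bound on the free distance and, below the cutoff rate, the expurgated error
exponent of Viterbi and Odenwalder. We prove that neither is optimal in general.
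The proof uses two--level ensembles, in which an algebraic--geometry code controls
the short paths of the trellis and random selection controls the others. Over the
field of 256 elements, and over every larger field of square order, Costello's
bound is exceeded on an interval of rates. Over large enough fields of square
order, it is exceeded at any fixed rate $k/n\in(1/2,1)$ by ordinary periodic
shift--register encoders. For square $q\ge625$, there are $q$--ary symmetric
channels on which random trellis codes cease to be optimal as soon as the rate
drops below the cutoff rate. The binary case remains open.
\end{abstract}

\section{Introduction}

Many of the basic bounds of coding theory describe the ground state of a random
system. An ensemble of random block codes behaves like the random energy model
(REM), and its lowest energy is the Gilbert--Varshamov (GV) distance \cite{MM}.
Merhav \cite{M09} carried this picture over to tree--structured ensembles, which
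behave like the generalized REM. He found that their performance depends on how
the rate is divided among the stages, and he asked what this teaches about the
design of hierarchical codes.

The hierarchical codes in widest use are the convolutional, or trellis, codes.
These are tree codes whose paths are allowed to merge again, and their cost is
the number of states of the Viterbi decoder. Between the cutoff rate and capacity,
random trellis codes have the best possible error exponent \cite{V67}. Below the
cutoff rate, the errors are caused by the paths of lowest weight. Here the
ensemble gives the expurgated exponent of Viterbi and Odenwalder \cite{VO69} and
the free distance bound of Costello \cite{C74}. These bounds were later related
to block codes \cite{F74}, \cite{KZ89} and to typical random trellis codes
\cite{M20}. We know of no earlier construction that exceeds them asymptotically
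over a fixed field.

The question addressed here is whether any trellis code can do better. For block
codes, the corresponding question was answered in 1982, when Tsfasman,
Vl\u{a}du\c{t} and Zink \cite{TVZ} showed that algebraic--geometry (AG) codes
exceed the GV bound over fields of square order $q\ge49$. Such codes also improve
the expurgated exponent of block coding \cite{KTV}. Costello's bound, however, is
a harder target, because random trellis codes use their states much more
economically than random block codes. One may simply put an AG code on its
syndrome trellis \cite{W78}, but this wins only over very large fields and at
rates above roughly $1-\log_q2$, and it does not give a convolutional encoder
with a fixed branch length.

Our starting point is that, in the random ensemble, all the paths of nearly
minimal weight have nearly the same length. We cut the time axis into blocks that
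are somewhat longer than this, and we force every path that stays inside a block
to belong to an AG code. Then we divide the rate unevenly: it is raised inside
the blocks, and the redundancy that is saved is spent at their boundaries. A path
of the critical length either stays in a block, where the AG code protects it, or
crosses a boundary, where it meets more than its share of the redundancy.

This leads to three results. Theorem~1 gives a lower bound on the free distance
that exceeds Costello's bound, on an interval of rates, for every square
$q\ge256$. The trellises in that theorem do not branch at a constant rate.
Theorem~2 therefore treats Costello's original class of periodic shift--register
encoders, by a different construction that needs larger fields. It covers every
rate $k/n$ between $1/2$ and $1$. Theorem~3 shows that, on an interval of rates
and for every square $q\ge625$, the expurgated exponent is exceeded whenever the
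rate is below the cutoff rate.

We do not determine the optimal free distance. Our codes are time--varying, and
their existence is proved by random selection. We also have no result for binary
codes; as will be seen, such a result would imply that the binary GV bound is not
tight.

Section 2 fixes notation. Section 3 reviews trellis codes, their random ensembles
and the facts that we need about AG codes. The main results are in Section 4, and
three of the proofs are deferred to the Appendix.

\section{Notation Conventions}

The field with $q$ elements is $\F$. Vectors are in boldface, $\wt(\bx)$ is the
Hamming weight of $\bx$, and $\bE\{\cdot\}$ denotes expectation. All codes are
linear over $\F$, and rates are in $q$--ary symbols per channel use. The symbol
$\log$ denotes the logarithm to the base $q$, and
$$h(\delta)=\delta\log(q-1)-\delta\log\delta-(1-\delta)\log(1-\delta).$$
For $0<R<1$, we define
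\begin{equation}
\lambda(R)\dfn\log\frac{q-1}{q^{1-R}-1},\qquad \delta(R)\dfn1-q^{R-1}.
\end{equation}
When the argument is omitted, it is $R$. Direct calculation gives
\begin{equation}\label{id}
1+(q-1)q^{-\lambda}=q^{1-R},\qquad
\frac{d\lambda}{dR}=\frac1\delta,\qquad
\delta\lambda=h(\delta)-(1-R)<R.
\end{equation}
The field is fixed in all $O(\cdot)$ and $o(\cdot)$ terms, unless we say that
$q\to\infty$.

\section{Background}

\subsection{Trellis Codes}

A linear code of length $T$ has {\it state complexity} at most $\nu$ if, for
every $t$, there is a linear map $\sigma_t$ from the code to $\F^\nu$ with the
following property: whenever $\sigma_t(\bx)=0$, the word
$(x_1,\ldots,x_t,0,\ldots,0)$ is also a codeword. Equivalently, the code has a
trellis with at most $q^\nu$ states at every depth. This holds, for example, if
the code has a basis in which, for every $t$, at most $\nu$ words are nonzero
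both somewhere in $[1,t]$ and somewhere after $t$.

Repeating such a trellis gives a periodic convolutional code with the same rate
and the same number of states, whose free distance is the minimum distance $d$ of
the code. Conversely, a convolutional code can be terminated with a negligible
loss of rate. We therefore define $\Delta(R)$ as the supremum of
$\liminf d/\nu$ over all sequences of linear codes, of any lengths, with state
complexity at most $\nu\to\infty$ and limiting rate at least $R$.

\subsection{Random Trellis Ensembles}

In this notation, the $q$--ary form of Costello's bound is
\begin{equation}\label{costello}
\Delta(R)\ge1/\lambda(R).
\end{equation}
For a discrete memoryless channel $p(y|x)$ with input alphabet $\F$, let
$$\zeta\dfn-\log\max_{x\ne x'}\sum_y\sqrt{p(y|x)p(y|x')},$$
which we assume to be finite. For the $q$--ary symmetric and erasure channels,
the cutoff rate is $R_0=1-\log[1+(q-1)q^{-\zeta}]$, so that $R<R_0$ is the same
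as $\zeta>\lambda(R)$. In this range, the expurgated bound \cite{VO69},
\cite{M20} on the error probability reads
\begin{equation}\label{exp}
P_e\le q^{-\nu[\zeta/\lambda(R)-o(1)]}.
\end{equation}

The following picture motivates our constructions, but is not used in the proofs.
In the random ensemble, consider the paths that leave the zero state at a given
time, return after $\ell$ symbols and have weight $w$. To exponential order,
their expected number is
$$q^{\ell h(w/\ell)-(1-R)\ell-\nu}=q^{\lambda w-\nu-\ell D(w/\ell\|\delta)},$$
where $D(\cdot\|\cdot)$ is the binary divergence. Regard the weight as an energy.
As in the REM, the ground state lies where the entropy vanishes, at
$w=\nu/\lambda$, and this is (\ref{costello}). At inverse temperatures
$\zeta>\lambda$ the system is frozen in this state, and this is (\ref{exp}). The
divergence term shows that the ground state is reached only at the
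{\it critical length} $\ell=\nu/(\delta\lambda)$.

\subsection{Codes from Algebraic Curves}

Throughout, $\gamma$ is a number for which there is a sequence of smooth,
projective, absolutely irreducible curves over $\F$, of genus $g$ and with
distinct rational points $P_1,\ldots,P_N$, such that $N\to\infty$ and
$g/N\to\gamma$. If $q$ is a square, then by \cite{I81}, \cite{TVZ} we may, and
do, take
$$\gamma=1/(\sqrt q-1).$$
We are free to discard $o(N)$ of the points.

For an integer $0\le a\le N+g$, define a random code $\calE_a$ as follows. Draw a
divisor class of degree $a$ uniformly, and represent it by a divisor $G$ whose
support avoids $P_1,\ldots,P_N$. Draw $v_1,\ldots,v_N$ independently and
uniformly from the nonzero elements of $\F$. Let
$$\calE_a=\{(v_1f(P_1),\ldots,v_Nf(P_N)):~f\in\calL(G)\},$$
where $\calL(G)$ is the Riemann--Roch space of $G$. Goppa's bounds
\cite[Sect.~2.2]{S09} hold for every realization. They say that the dual of
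$\calE_a$ has minimum distance at least $a-2g+2$, and that for $a<N$ the code
$\calE_a$ has dimension at least $a-g+1$ and minimum distance at least $N-a$.

In addition, $\calE_a$ has, on average, no more words of any given shape than a
random linear code, up to a polynomial factor. In Subsection A.1 we prove that,
with $L\dfn N+2g+10$,
\begin{equation}\label{univ}
\Pr\{\bx\in\calE_a\}\le2L\,q^{a-g+1-N}\qquad\mbox{for every }\bx\ne0.
\end{equation}
Averaging over divisor classes is a known device; see \cite{Vl87}, \cite{X01}.

Call a code {\it $w$--completable} if, for every window of $w$ cyclically
consecutive positions, every assignment of symbols outside the window extends to
a codeword. This means that no nonzero word of the dual code vanishes on such a
window. Let $c=\lceil\log(4LN)\rceil$, let $c<w<N$, and take $a=w+g-1-c$. By
(\ref{univ}), the expected number of pairs consisting of a window and a nonzero
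word of $\calE_a$ that vanishes on it is at most
$Nq^{N-w}\cdot2Lq^{w-c-N}\le1/2$. Some realization therefore has no such pair.
Its dual is a $w$--completable code $\calC$ of length $N$, with minimum distance
\begin{equation}\label{ag}
d(\calC)\ge w-g-O(\log N).
\end{equation}

\section{Hierarchical Ensembles Beyond the Random Coding Bounds}

\subsection{The Free Distance}

\subsubsection{The Ordinary Ensemble}

We first derive Costello's bound in a way that uses very little randomness, so
that room is left for algebraic structure.

Fix a rate $R'\in(0,1)$ and let $z=q^{-\lambda(R')}\in(0,1)$. By (\ref{id}), a
uniformly distributed symbol $X$ satisfies $\bE\{z^{\wt(X)}\}=q^{-R'}$. Divide
the time axis into {\it cells} of $u$ symbols, and let
$\kappa=\lfloor R'u\rfloor$. For a uniformly drawn $\kappa\times u$ matrix $G_0$,
the sum $\sum_{\ba\in\F^\kappa}z^{\wt(\ba G_0)}$ has expectation
$1+(q^\kappa-1)q^{-R'u}<2$. Fix a matrix $G_0$ for which this sum is smaller than
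$2$. Such a matrix has rank $\kappa$. Moreover,
\begin{equation}\label{coset}
\sum_{\ba\in\F^\kappa}z^{\wt(\ba G_0+\by)}<2\qquad\mbox{for every }\by\in\F^u.
\end{equation}
Indeed, each Fourier coefficient of $z^{\wt(\cdot)}$ is a product of factors
$1-z$ and $1+(q-1)z$, and so is positive. By Poisson summation, the sum in
(\ref{coset}) is then largest at $\by=0$.

Consider a generator matrix whose rows form $K$ {\it groups} of $\kappa$ rows
each. Every group has a {\it head} cell and a later {\it tail} cell. It equals
$G_0$ on both of them, and it vanishes before the head and after the tail. The
cells strictly between the head and the tail form its {\it interior}. We require
that both the heads and the tails be strictly increasing with the index of the
group. Let $\bx(\ba)$ be the codeword produced by the input
$\ba=(\ba_1,\ldots,\ba_K)$. If $\ba\ne0$, then $\bx(\ba)$ is nonzero on the head
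of the first group with a nonzero input. Hence the rows are linearly independent.

Suppose that the interior of group $j$ consists of $M$ cells, filled with
independent uniform symbols, and that the other interiors are fixed arbitrarily.
We claim that
\begin{equation}\label{key}
\bE\Big\{\sum_{\ba:~\ba_j\ne0}z^{\wt(\bx(\ba))}\Big\}\le2^Kq^{\kappa-R'uM}.
\end{equation}
To see this, count the weight only on three disjoint sets of cells: the heads of
the groups $i<j$, the interior of group $j$, and the tails of the groups $i>j$.
Only the second set is affected by the random symbols. Since $\ba_j\ne0$, the
codeword is uniformly distributed there, which gives the factor $q^{-R'uM}$. On
the head of a group $i<j$, the codeword is $\ba_iG_0$ plus a function of
$\ba_1,\ldots,\ba_{i-1}$. On the tail of a group $i>j$, it is $\ba_iG_0$ plus a
function of $\ba_{i+1},\ldots,\ba_K$. Sum over $\ba_{j-1},\ldots,\ba_1$ in this
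order, and over $\ba_{j+1},\ldots,\ba_K$ in this order. By (\ref{coset}), each
summation contributes a factor of at most $2$. The summation over $\ba_j$
contributes at most $q^\kappa$, and (\ref{key}) follows.

In the ordinary ensemble, $R'=R$, group $i$ has head $i$ and tail $i+m$, and all
the interiors are random. Then $\nu=\kappa(m+1)$. Take $m=u$ and
$K=\lceil u^{3/2}\rceil$. Summing (\ref{key}) over $j$, we find a code with
$\sum_{\bx\ne0}z^{\wt(\bx)}\le q^{-\nu+o(\nu)}$. Every term is at most the sum,
which gives (\ref{costello}).

\subsubsection{The Hierarchical Ensemble}

The new ensemble has two design parameters: the rate $R'$ inside the blocks, and
the ratio $\theta$ between the block length and the state complexity. We assume
that
\begin{equation}\label{par}
0<R\le R'<1,\qquad\theta R'>1,\qquad\theta(R'-R)<1.
\end{equation}
After discarding some points of the curve, let $N=u^2$. A {\it block} consists of
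$u$ cells of $u$ symbols. Define
$$m=\Big\lceil\frac{u}{\theta R'}\Big\rceil,\qquad
b=\Big\lfloor u\Big(1-\frac R{R'}\Big)\Big\rfloor,\qquad J=\lceil\sqrt u\,\rceil.$$
By (\ref{par}), we have $b<m<u$ for large $u$. Let $\calC$ be an
$(m-1)u$--completable code of length $N$ that satisfies (\ref{ag}).

We use $J$ consecutive blocks, followed by $m$ more cells. In each block, we
place one head in each of the cells $i=1,\ldots,u-b$, and none in the last $b$
cells. The groups are of two kinds.
\begin{itemize}
\item For $i\le u-m$, the group is {\it inner}, and its tail is cell $i+m$ of the
same block. We fill its interior so that each of its rows, read on this block, is
a word of $\calC$. This is possible because $\calC$ is $(m-1)u$--completable.
\item For $u-m<i\le u-b$, the group is {\it outer}, and its tail is cell $i+m+b$,
where the numbering runs on into the next block. We fill its interior with
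independent uniform symbols.
\end{itemize}
The outer tails occupy cells $b+1,\ldots,m$ of the next block, and the inner
tails of that block begin at cell $m+1$. So the tails are strictly increasing, as
required.

There are $K=J(u-b)=o(N)$ groups, and the rate is
$$\frac{\kappa J(u-b)}{(Ju+m)u}\longrightarrow R.$$
The number of groups that extend over cell $i$ of a block is at most
$$(m-b)+i-\max\{0,i-1-b\}\le m+1.$$
Hence the state complexity is at most $\nu=\kappa(m+1)=N/\theta+o(N)$.

We now bound the weight of $\bx(\ba)$ for $\ba\ne0$. Suppose first that all the
outer groups have zero input. Then the restriction of $\bx(\ba)$ to every block
is a word of $\calC$, and one of these words is nonzero. By (\ref{ag}),
\begin{equation}\label{win}
\wt(\bx(\ba))\ge\frac N{\theta R'}-\gamma N-o(N).
\end{equation}
For the remaining inputs, apply (\ref{key}) to each outer group, with $M=m+b-1$
and conditionally on the other interiors, and add the results. It follows that,
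for some realization, the sum of $z^{\wt(\bx(\ba))}$ over all these inputs is at
most
$$K2^Kq^{\kappa-R'u(m+b-1)}=q^{-N/\theta-(R'-R)N+o(N)}.$$
For this realization, each of these inputs satisfies
\begin{equation}\label{wout}
\lambda(R')\,\wt(\bx(\ba))\ge\frac N\theta+(R'-R)N-o(N).
\end{equation}
Dividing (\ref{win}) and (\ref{wout}) by $\nu$ proves the first part of the
following theorem.

\begin{theorem}
For all $R$, $R'$ and $\theta$ that satisfy (\ref{par}),
\begin{equation}\label{main}
\Delta(R)\ge\min\left\{\frac1{R'}-\gamma\theta,~
\frac{1+\theta(R'-R)}{\lambda(R')}\right\}.
\end{equation}
Consequently, $\Delta(R)>1/\lambda(R)$ whenever
\begin{equation}\label{cond1}
\delta(R)\,[\lambda(R)-R]>\gamma R.
\end{equation}
For every square $q\ge256$, this holds on a nonempty open interval of rates.
\end{theorem}

To prove the second part, note that (\ref{cond1}) allows us to choose $\theta$
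with
$$\theta>\frac1{\delta\lambda}\qquad\mbox{and}\qquad
\frac1R-\gamma\theta>\frac1\lambda.$$
The first inequality says that the blocks are longer than the critical length. By
(\ref{id}), it implies that $\theta R>1$. At $R'=R$, the first term in
(\ref{main}) exceeds $1/\lambda$. The second term equals $1/\lambda$ there, and
its derivative with respect to $R'$ is
\begin{equation}\label{der}
\frac\theta\lambda-\frac1{\delta\lambda^2}>0.
\end{equation}
So both terms exceed $1/\lambda$ when $R'$ is slightly larger than $R$.

For the last part, use $\lambda-R=\log[(q-1)/(q\delta)]$ to rewrite (\ref{cond1})
as
$$\delta\ln\frac{1-1/q}{\delta}>\frac{\ln[q(1-\delta)]}{\sqrt q-1}.$$
Take $\delta=0.4$. At $q=256$, the left side is above $0.364$ and the right side
is below $0.336$. As $q$ grows further, the left side increases and the right
side decreases. Continuity in $\delta$ completes the proof.

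The gain is very small at $q=256$, but it grows with the field. For $q=2^{12}$
and $R=0.9$, Costello's bound is below $1.033$, while $R'=0.915$ and $\theta=2.9$
give $\Delta(R)>1.046$. By comparison, the syndrome trellis of an AG block code
guarantees only the ratio $1-\gamma/(1-R)$, which is about $0.84$ here.

\subsubsection{Shift--Register Encoders}

Costello stated his bound for encoders that accept $k$ symbols and emit $n$
symbols at every step, with $k$ and $n$ fixed. The output at step $i$ is
\begin{equation}\label{enc}
\bx_i=\sum_{j=0}^m\ba_{i-j}G_j(i-j),
\end{equation}
where the $k\times n$ matrices $G_j(i)$ are periodic in $i$, and $\ba_i=0$ for
$i<0$. Here $\nu=km$, and the free distance $d_{\rm free}$ is the least weight of
the output of a nonzero input sequence. The previous ensemble is not of this
form, since it accepts no input near the ends of the blocks.

We can avoid boundaries altogether by using a longer AG code and winding the time
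axis around it. Unwinding a block code in this way is classical for cyclic and
quasi--cyclic codes \cite{J73}, \cite{T87}, \cite{SGR}. In Subsection A.2 we show
that completability can replace the cyclic symmetry, with the following result.

\begin{theorem}
Fix integers $1\le k<n$, let $R=k/n$, and assume that $\gamma<1-R$. There is a
sequence of periodic encoders of the form (\ref{enc}), with $m\to\infty$, such
that
\begin{equation}\label{reg}
\liminf\frac{d_{\rm free}}{nm}\ge1-\frac\gamma{1-R}.
\end{equation}
If $R>1/2$, this exceeds Costello's value $R/\lambda(R)$ for every sufficiently
large square $q$.
\end{theorem}

The last assertion follows from (\ref{reg}) because, for fixed $R$ and
$q\to\infty$,
$$\frac R{\lambda(R)}=1-\frac{(1+o(1))\,q^{-(1-R)}}{R\ln q},$$
whereas the loss in (\ref{reg}) is of order $q^{-1/2}$. For example, with
$q=2^{20}$ and $R=9/10$, Costello's value is below $0.978$ and (\ref{reg}) is
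above $0.990$. The gain is larger near rate one. If $R=(n-1)/n$ with
$n=\lfloor\sqrt q/\ln q\rfloor$, then as $q\to\infty$, Costello's value tends to
$2/3$ and (\ref{reg}) tends to $1$. A free distance for which (\ref{costello})
requires $S$ states is then reached with $S^{2/3+o(1)}$ states.

There is a reason for the restrictions on the field and on the rate. Forney's
termination argument \cite{F74}, which we give for general trellises in
Subsection A.3, shows that
\begin{equation}\label{conv}
\Delta(R)>\frac1{\lambda(R)}\quad\Longrightarrow\quad
\mbox{the GV bound is exceeded at relative distance }\delta(R).
\end{equation}
A binary version of Theorem~1 would therefore improve the binary GV bound. For
fixed $R<1/2$ and large $q$, we have $\delta(R)>1-\gamma$, where the bound of
\cite{TVZ} gives no positive rate.

\subsection{Channel Coding}

A larger free distance does not by itself improve the error exponent, since just
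below the cutoff rate the numbers of heavier paths matter too. We control these
numbers with a parity--check version of the hierarchical ensemble.

Let $0<R\le R'<1$, and let $\theta>1$ satisfy $\gamma\theta<1$. Define
$$\nu=\lfloor N/\theta\rfloor,\qquad\beta=\lfloor(R'-R)N\rfloor,\qquad T=N^2.$$
Draw $\calC=\calE_a$ with $a=N-\nu+g-1$, which is smaller than $N$ when $N$ is
large. By Subsection 3.3, $\calC$ is the kernel of a $\nu\times N$ matrix, and
\begin{equation}\label{cprop}
d(\calC)\ge\nu-g+1,\qquad\Pr\{\bx\in\calC\}\le2Lq^{-\nu}\quad(\bx\ne0).
\end{equation}
Let $\bc_1,\ldots,\bc_N$ be the columns of this matrix, extended periodically.
The states of a word $\bx\in\F^T$ are defined by
$$\sigma_0=0,\qquad\sigma_t=A_t(\sigma_{t-1}+x_t\bc_t).$$
Here $A_t$ is a uniformly drawn invertible $\nu\times\nu$ matrix if $N$ divides
$t$, and the identity otherwise. Within each block of $N$ symbols, this is the
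syndrome trellis of $\calC$ \cite{W78}.

We now prune the trellis. At time $t$, we draw
$$\lfloor(1-R')t\rfloor-\lfloor(1-R')(t-1)\rfloor$$
uniformly distributed linear functionals on $\F^\nu$, called {\it tests}, and
$\beta$ more if $N$ divides $t$. All the random choices are independent. The code
consists of the words for which $\sigma_T=0$ and every test vanishes on the state
at its time. It is linear, its state complexity is at most $\nu$, and its rate is
at least $R-\nu/T$.

An {\it excursion} on $[s,t]$ is a nonzero word supported in $[s,t]$ such that
$\sigma_j\ne0$ for $s\le j<t$ and $\sigma_t=0$. Cutting a codeword at its zero
states writes it as a sum of excursions with disjoint supports, each of which is
a codeword. Likelihood ratios multiply over disjoint supports. So if maximum
likelihood decoding fails, some competitor that differs from the transmitted word
by a single excursion is at least as likely as the transmitted word. By the
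Bhattacharyya bound,
\begin{equation}\label{union}
P_e\le\sum_{\bx}q^{-\zeta\wt(\bx)},
\end{equation}
where the sum is over the excursions that are codewords.

Call an excursion {\it inner} if $s$ and $t$ lie in the same block, and
{\it outer} otherwise. With $z=q^{-\lambda(R')}$, let $Z_{\rm in}$ and
$Z_{\rm out}$ be the sums of $z^{\wt(\bx)}$ over the inner and the outer
excursions that are codewords. Given $\calC$, its columns and the matrices $A_j$,
an excursion on $[s,t]$ passes each test at the times $s,\ldots,t-1$ with
probability $1/q$, independently. There are at least $(1-R')(t-s)-1$ such tests,
and at least $\beta$ more if the excursion is outer. Also, by (\ref{id}), the sum
of $z^{\wt(\bx)}$ over all the words supported in $[s,t]$ is $q^{(1-R')(t-s+1)}$.

A word can be an inner excursion only if its restriction to its block belongs to
$\calC$. By (\ref{cprop}), we obtain
\begin{equation}\label{zin}
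\bE\{Z_{\rm in}\}\le2LT^2q^{2-\nu}.
\end{equation}
Now let $s$ and $t$ lie in different blocks, and let $j$ be the last multiple of
$N$ in $[s,t-1]$. For a word to be an excursion on $[s,t]$, the vector
$\sigma_{j-1}+x_j\bc_j$ must be nonzero, and $A_j$ must map it to
$-\sum_{i=j+1}^tx_i\bc_i$. Both vectors are independent of $A_j$, so this has
probability at most $1/(q^\nu-1)\le2q^{-\nu}$. Hence
\begin{equation}\label{zout}
\bE\{Z_{\rm out}\}\le2T^2q^{2-\nu-\beta}.
\end{equation}
By Markov's inequality, there is a code for which $Z_{\rm in}$ and $Z_{\rm out}$
are at most three times the bounds (\ref{zin}) and (\ref{zout}).

Assume that $\zeta\ge\lambda(R')$. For the inner excursions in (\ref{union}), we
use the bound $\wt(\bx)\ge\nu-g+1$. For the outer ones, we use the inequality
$\sum y_i^\rho\le(\sum y_i)^\rho$, valid for $y_i\ge0$ and $\rho\ge1$. This gives
$$P_e\le q^{-[\zeta-\lambda(R')](\nu-g+1)}Z_{\rm in}
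+Z_{\rm out}^{\,\zeta/\lambda(R')},$$
which proves the first part of our last theorem.

\begin{theorem}
Let $0<R\le R'<1$, $\theta>1$, $\gamma\theta<1$ and $\zeta\ge\lambda(R')$. There
are linear codes of limiting rate at least $R$ and state complexity at most
$\nu\to\infty$ such that
\begin{equation}\label{rel}
\liminf\frac{-\log P_e}\nu\ge\min\left\{1+[\zeta-\lambda(R')](1-\gamma\theta),~
\zeta\,\frac{1+\theta(R'-R)}{\lambda(R')}\right\}.
\end{equation}
Consequently, if
\begin{equation}\label{cond2}
\delta(R)\,[\lambda(R)-1]>\gamma,
\end{equation}
then the exponent $\zeta/\lambda(R)$ is exceeded on every channel with
$\zeta>\lambda(R)$. For every square $q\ge625$, condition (\ref{cond2}) holds on
a nonempty open interval of rates.
\end{theorem}

Indeed, (\ref{cond2}) allows us to choose $\theta>1/(\delta\lambda)>1$ with
$1-\gamma\theta>1/\lambda$. At $R'=R$, the first term in (\ref{rel}) then exceeds
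$1+(\zeta-\lambda)/\lambda=\zeta/\lambda$. The second term equals $\zeta/\lambda$
there, and it increases with $R'$ by (\ref{der}). So a slightly larger $R'$ makes
both terms exceed $\zeta/\lambda$. Finally, (\ref{cond2}) can be written as
$$\delta\ln\frac{(1-1/q)(1-\delta)}\delta>\frac{\ln q}{\sqrt q-1}.$$
For $\delta=0.22$ and $q\ge625$, the left side is above $0.278$ and the right
side is below $0.269$.

In particular, take a $q$--ary symmetric or erasure channel whose cutoff rate
lies in this interval. Above $R_0$, the exponent of the random ensemble is
optimal \cite{V67}, \cite{F74}. By Theorem~3, it is not optimal at any rate of
the interval below $R_0$. On these channels, the random ensemble stops being
optimal exactly where it freezes.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{A.1 Proof of Eq.\ (\ref{univ})}

Let $S$ be the support of $\bx$, let $w=|S|$, and let $e=a-N+w$. Every degree
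contains the same number $H$ of divisor classes \cite[Sect.~5.1]{S09}. Let $B_j$
be the number of effective divisors of degree $j$ that contain none of the points
$P_i$, $i\in S$.

Call a function $f\in\calL(G)$ {\it suitable} if $f(P_i)\ne0$ exactly for
$i\in S$. Only a suitable function can produce $\bx$, and it does so with
probability $(q-1)^{-w}$ over the choice of the $v_i$. The map
$$f\mapsto{\rm div}(f)+G-\sum_{i\notin S}P_i$$
is $(q-1)$--to--one from the suitable functions onto those divisors counted by
$B_e$ that lie in the class of $G-\sum_{i\notin S}P_i$. This class is uniformly
distributed among the classes of degree $e$. Therefore
\begin{equation}\label{a1}
\Pr\{\bx\in\calE_a\}\le(q-1)^{1-w}B_e/H.
\end{equation}
If $e<0$, then $B_e=0$ and we are done. Otherwise, $0\le e\le a<L$.

We first count in degree $e+L$. Let $G'$ be a divisor of this degree whose
support avoids the $P_i$. Since $e+L-w\ge2g-1$, the Riemann--Roch theorem shows
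that $\calL(G')$ has dimension $e+L-g+1$, and that evaluation at the points of
$S$ maps it onto $\F^w$. Counting the functions that vanish at none of these
points, dividing by $q-1$, and summing over the classes, we get
\begin{equation}\label{a2}
B_{e+L}=H(q-1)^{w-1}q^{e+L-g+1-w}.
\end{equation}

The number of places of degree $L$ is at least $[q^L-(2+7g)q^{L/2}]/L$
\cite[Cor.~5.2.10]{S09}. This is at least $q^L/(2L)$, because
$q^{L/2}\ge2^{g+5}$. Adding such a place to a divisor counted by $B_e$ gives a
divisor counted by $B_{e+L}$. Both summands can be recovered from the sum, since
$L>e$. Hence $B_e\le2Lq^{-L}B_{e+L}$. Together with (\ref{a1}) and (\ref{a2}),
this yields
$$\Pr\{\bx\in\calE_a\}\le2L\,q^{e-g+1-w}=2L\,q^{a-g+1-N}.$$

\subsection*{A.2 Proof of Eq.\ (\ref{reg})}

Discard fewer than $n$ points, so that $n$ divides $N$, and let $w=(1-R)N$. Let
$\calC$ be a $w$--completable code that satisfies (\ref{ag}). Index its positions
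by the integers modulo $N$. For each $s$, choose a word $\be_s\in\calC$ that
equals $1$ at position $s$ and vanishes outside $\{s,\ldots,s+w\}$. These words
play the role of the characteristic generators of Koetter and Vardy \cite{KV03}.

\subsubsection*{Choice of the generators}

For every set $I$ of positions,
\begin{equation}\label{rank}
{\rm rank}\{\be_s:~s\in I\}\ge R|I|.
\end{equation}
To see this, cut the circle at a position $p$. The words $\be_s$ with $s$ in the
arc $\{p,\ldots,p+N-w-1\}$ do not wrap around the cut, and they begin at
different positions. So they are linearly independent. Each position belongs to
$N-w=RN$ of the $N$ arcs, so some arc contains at least $R|I|$ elements of $I$.

Divide $\{0,\ldots,N-1\}$ into $N/n$ {\it branches} of $n$ consecutive positions.
Rado's theorem \cite{R42} states that a finite family of sets of vectors has
linearly independent representatives, one from each set, if the union of any $j$
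of the sets has rank at least $j$. Apply it to the family that contains, for each
branch, $k$ copies of the set of words $\be_s$ of that branch. Any $j$ members of
this family involve at least $j/k$ branches. By (\ref{rank}), their union has
rank at least $Rnj/k=j$. We thus obtain $K=RN$ positions $s_1,\ldots,s_K$,
exactly $k$ in each branch, such that $\be_{s_1},\ldots,\be_{s_K}$ are linearly
independent.

\subsubsection*{The encoder and its free distance}

For each $j$, let $f_j$ be the sequence with $f_j(t)=\be_{s_j}(t\bmod N)$ for
$s_j\le t\le s_j+w$, and $f_j(t)=0$ for all other $t\ge0$. Take as generators
these sequences and their shifts by positive multiples of $N$. Exactly $k$
generators begin in each branch of the time axis, and each of them ends at most
$m=\lceil w/n\rceil$ branches later. This is an encoder of the form (\ref{enc}),
with period $N/n$.

Let $\Gamma(Y)$ be the $K\times N$ polynomial matrix with entries
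$\sum_{l\ge0}f_j(i+lN)Y^l$, for $1\le j\le K$ and $0\le i<N$. An input sequence
is a vector $\ba(Y)$ of $K$ power series, and the output is $\ba(Y)\Gamma(Y)$.
The rows of $\Gamma(1)$ are the words $\be_{s_j}$.

Suppose that the output has weight less than $d(\calC)$. Then fewer than
$d(\calC)$ of its $N$ components are nonzero power series. Let $\Gamma'(Y)$
consist of the columns that correspond to the other components, so that
$\ba(Y)\Gamma'(Y)=0$. No nonzero word of $\calC$ vanishes on all these positions,
and so $\Gamma'(1)$ has rank $K$. Some $K\times K$ minor of $\Gamma'(Y)$ is
therefore a nonzero polynomial, and it follows that $\ba(Y)=0$. Thus
$$d_{\rm free}\ge d(\calC)\ge(1-R)N-g-O(\log N).$$
Since $nm=(1-R)N+O(1)$, this proves (\ref{reg}).

\subsection*{A.3 Proof of Eq.\ (\ref{conv})}

Take a code of rate $r$, minimum distance $d$ and state complexity at most $\nu$.
Let $\ell=\lfloor d/\delta\rfloor$. By placing $\ell$ copies of the code side by
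side, we may assume that its length is a multiple of $\ell$. Let $K$ be its
dimension. Let $p_t$ and $f_t$ be the dimensions of the subcodes supported up to
time $t$ and after time $t$, respectively. The definition of state complexity
gives $p_t+f_t\ge K-\nu$.

The subcode supported in $(s,s+\ell]$ therefore has dimension at least
$$p_{s+\ell}+f_s-K\ge p_{s+\ell}-p_s-\nu.$$
By averaging over the multiples $s$ of $\ell$, some such subcode has dimension at
least $r\ell-\nu$. It is a block code of length $\ell$ and relative distance at
least $\delta$. Along a sequence of codes with $\liminf r\ge R$ and
$\liminf d/\nu>1/\lambda$, its limiting rate is strictly larger than
$R-\delta\lambda$. By (\ref{id}), the latter is the GV rate $1-h(\delta)$.

\end{document}
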